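\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}_0}
\def\un{\mathbf{1}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}

\title{\bf Randomized Urn Models without a Limit Generating Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Central Limit Theorem of Laruelle and Pag\`es for randomized urns, and its later extensions, require the generating matrices to converge at a prescribed rate. We replace this requirement by a necessary and sufficient condition. Consider a balanced urn driven by an arbitrary deterministic sequence of generating matrices, in which every colour keeps a positive mean share. Its composition and allocation are jointly asymptotically normal if and only if an explicit linear recursion has no non-zero square-summable solution. The criterion also holds for unbalanced urns whose generating matrices have an irreducible Ces\`aro mean, and it is false if balance and convergence are both dropped. For a strongly consistent balanced urn, we describe the fluctuations down to the scale $\sqrt n$ whether or not the criterion is met. For random generating matrices, we obtain the three classical regimes with no rate of convergence in the first one and with logarithmic rates in the other two.
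\end{abstract}

\noindent{\em AMS classification:} 60F05, 62L20, 62E20; secondary: 60G42, 62P10.

\section{Introduction}

The purpose of this paper is to decide which non-homogeneous randomized urns satisfy a Central Limit Theorem ($CLT$). We start from the main result of Laruelle and Pag\`es~\cite[Theorem~2.2]{LP}. It gives the joint fluctuations of the urn composition and of the treatment allocation when the generating matrices approach an irreducible limit at a polynomial rate. We remove the rate and, for balanced urns, the limit itself.

In an urn design for a clinical trial, each of $d\ge2$ treatments is represented by a colour. The $n$th patient receives the treatment $X_n\in\{e^1,\dots,e^d\}$ drawn from the urn, where $(e^j)$ is the canonical basis of $\R^d$. Balls are then added according to a random $d\times d$ {\em addition rule} $D_n$. The composition $Y_n$ and the allocation $N_n$ obey
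\begin{equation}\label{urn}
Y_n=Y_{n-1}+D_nX_n,\qquad N_n=\sum_{k=1}^nX_k,\qquad \E[X_n\,|\,\F_{n-1}]=Z_{n-1}:=\frac{Y_{n-1}}{w(Y_{n-1})}.
\end{equation}
Here $w(\cdot)$ is the sum of the coordinates and $(X_n,D_n)$ is adapted to the filtration $(\F_n)$. The {\em generating matrices} are $H_n=\E[D_n\,|\,\F_{n-1}]$. They vary with $n$ when the patient population drifts, and under a seasonal effect they do not converge.

Homogeneous urns, for which $H_n=H$, go back to Athreya and Karlin~\cite{AK}; see also Janson~\cite{Jan}. Suppose that $H$ is irreducible with Perron root $1$, and let $\rho$ be the largest real part of its other eigenvalues. The Gaussian regime is then $\rho\le\frac12$. Bai and Hu~\cite{BH1,BH2} obtained a $CLT$ for $Y_n-\E Y_n$ in balanced urns such that $\sum_n|H_n-H|/n<\infty$, with an additional bound of order $n^{-1/2}$ on $H_n-\E H_n$ in the random case. Laruelle and Pag\`es introduced Stochastic Approximation into this problem. For $\rho<\frac12$ they proved the joint $CLT$ under the condition $\E|H_n-H|^2=o(1/n)$. Zhang~\cite{Z1} removed their balance and diagonalizability assumptions and weakened their moment condition to Lindeberg's. His Gaussian results still need the accumulated error on the generating matrices to be $o(\sqrt n)$. Laws of large numbers are known under much weaker moment conditions when $\frac1n\sum_{k\le n}|H_k-H|\to0$; see~\cite{GM1,GM2,Z2}.

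More general time dependence has been studied in one-dimensional models, where a scalar normalization produces a martingale and a numerical series governs its behaviour. We refer to~\cite{JJQ,WQY} for correlated Bernoulli variables and to~\cite{Shi} for elephant random walks. A related series test appears in~\cite{WY}. Some periodic two-colour urns are solved exactly in~\cite{BMW}. With more colours the matrices $H_n$ do not commute, and their eigenvalues no longer decide the answer (Section~\ref{s:per}). Moreover, the dynamics is not linear as soon as the number of added balls is random.

We compare the urn with its {\em mean-field urn}, defined by $y_0=Y_0$ and
\begin{equation}\label{mf}
y_n=y_{n-1}+H_nz_{n-1},\qquad t_n=w(y_n),\qquad z_n=\frac{y_n}{t_n},\qquad \nu_n=\sum_{k=0}^{n-1}z_k .
\end{equation}
The adjoint of its linearization is the backward recursion
\begin{equation}\label{adj}
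\varphi_{k-1}=\varphi_k+\frac1{t_{k-1}}\big(I-\un z_{k-1}^\top\big)H_k^\top\varphi_k,\qquad k\ge2 .
\end{equation}
Our main result, Theorem~\ref{T2}, concerns deterministic $H_n$. It states that
\begin{center}
\em $(Y_n,N_n)$ is asymptotically normal if and only if\\ \eqref{adj} has no non-zero square-summable solution.
\end{center}
This holds for balanced urns in which $z_n$ stays away from the boundary of the simplex, with no convergence, irreducibility or spectral assumption. It also holds for unbalanced urns when $\frac1n\sum_{k\le n}H_k$ has an irreducible limit. One would like it to hold for every sequence of uniformly positive matrices, but Proposition~\ref{P} shows that this is false.

Theorem~\ref{T3} identifies what happens when the criterion fails. The square-summable solutions carry an $a.s.$ limit without atoms, and what remains is Gaussian. For homogeneous urns, expansions of this kind are due to M\"uller~\cite{Mul}. Theorem~\ref{T4} returns to the random generating matrices of~\cite{LP}. It replaces the polynomial rates by no rate when $\rho<\frac12$, and by logarithmic rates otherwise.

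As in~\cite{LP}, we write the pair $(Y_n,N_n)$ as a recursive procedure with a remainder. Since no Jordan decomposition is available, we control the weights of the noise by Hardy's inequality. The same inequality controls the remainder. Throughout, we work with bounded conditional second moments and we do not allow the removal of balls.

Section~\ref{s:main} contains the general results. Section~\ref{s:app} applies them to trials with time trends and gives the counterexamples. The auxiliary tools are gathered in the Appendix.

\medskip
\noindent{\sc Notations.} We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_p$ for the norm of $L^p(\P)$ and $\top$ for transposition. We set $\un=(1,\dots,1)^\top$, $\V=\{x\in\R^d:w(x)=0\}$ and $s^A=e^{A\log s}$. The space of deterministic square-summable sequences $(h_k)_{k\ge1}$ in $\R^{2d}$ is denoted by $\ell^2$. Positive constants $c,C$ may change from line to line, and may depend on $\omega$ in pathwise estimates.

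\section{Convergence and rate results}\label{s:main}

We use the following two sets of moment assumptions.

\medskip
\noindent{\bf (M)} The vector $Y_0\in\R_+^d\setminus\{0\}$ is deterministic. The matrix $D_n$ has non-negative entries and is conditionally independent of $X_n$ given $\F_{n-1}$. Moreover $\sup_n\E[|D_n|^2\,|\,\F_{n-1}]<\infty$ $a.s.$

\medskip
\noindent{\bf (M$^+$)} Assumption {\bf (M)} holds, the supremum is bounded by a constant, and $(|D_n|^2)_n$ is uniformly integrable. The matrices $V_n^j={\rm Cov}(D_ne^j\,|\,\F_{n-1})$ satisfy $V_n^j-\E V_n^j\to0$ in probability.

\medskip
\noindent The moment conditions in {\bf (M$^+$)} are weaker than those of~\cite[Theorem~2.2]{LP}. They hold whenever $D_n$ is independent of $\F_{n-1}$ and $(|D_n|^2)_n$ is uniformly integrable. The structural assumptions are the following.

\medskip
\noindent{\bf (B)} {\em Balance:} $\un^\top H_n=c_n\un^\top$, where the $c_n$ are deterministic and $\inf_nc_n>0$.

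\medskip
\noindent{\bf (P)} {\em Positive shares:} $\liminf_nz_n^i>0$ for every colour $i$.

\medskip
\noindent{\bf (C)} {\em Ces\`aro mean:} there is a deterministic irreducible matrix $H$ such that, $a.s.$,
\[
\frac1n\sum_{k\le n}H_k\to H\qquad\text{and}\qquad\liminf_n\frac1n\sum_{k\le n}\min_jw(H_ke^j)>0 .
\]
Under {\bf (C)} we divide $Y_0$ and the $D_n$ by the Perron root of $H$, so that this root is $1$. We let $v^*$ be the positive vector with $Hv^*=v^*$ and $w(v^*)=1$, and we define $\rho<1$ as in the introduction. Under {\bf (B)}, the matrices
\[
P_k=\frac{t_{k-1}I+H_k}{t_k},\qquad P_{n,m}=P_n\cdots P_{m+1}
\]
are column-stochastic and $z_n=P_{n,m}z_m$. We will then also consider the following condition.

\medskip
\noindent{\bf (E)} {\em Weak ergodicity:} $\lim_nP_{n,m}x=0$ for every $m\ge1$ and every $x\in\V$.

\subsection{The dynamics as a linear procedure with remainder}

Set
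\[
\Delta_n=\binom{Y_n-y_n}{N_n-\nu_n},\qquad \zeta_n=Z_n-z_n,\qquad \mu_n=w(Y_n)-t_n,\qquad Q_n=I-z_n\un^\top,
\]
\[
J_n=\binom{H_n}{I},\qquad F_n=\begin{pmatrix}H_nQ_{n-1}&0\\Q_{n-1}&0\end{pmatrix},\qquad \xi_n=\binom{D_nX_n}{X_n}-J_nZ_{n-1}.
\]
The $\xi_n$ are martingale increments. Under {\bf (M)}, the martingale convergence theorem and Kronecker's lemma give
\begin{equation}\label{mart}
S_n:=\sum_{k\le n}\xi_k=o(n^\gamma)\quad a.s.\qquad\text{for every }\gamma>\tfrac12 .
\end{equation}
Hence, under {\bf (B)} or {\bf (C)}, both $t_n$ and $w(Y_n)$ lie between $c(n+1)$ and $C(n+1)$.

We have $\Delta_0=0$ and $\Delta_n=\Delta_{n-1}+J_n\zeta_{n-1}+\xi_n$. Since $Q_ny_n=0$, we also have $w(Y_n)\zeta_n=Q_n(Y_n-y_n)$. Therefore
\begin{align}
\Delta_n&=\Big(I+\frac{F_n}{w(Y_{n-1})}\Big)\Delta_{n-1}+\xi_n\label{exact}\\
&=\Big(I+\frac{F_n}{t_{n-1}}\Big)\Delta_{n-1}+\xi_n+J_nr_{n-1},\qquad\text{where } r_n=-\frac{\mu_n\zeta_n}{t_n}\in\V .\label{lin}
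\end{align}
By conditional independence, $\E[\xi_n\xi_n^\top\,|\,\F_{n-1}]=\Gamma_n(Z_{n-1})$, with
\begin{equation}\label{gam}
\Gamma_n(z)=J_n\big(\diag(z)-zz^\top\big)J_n^\top+\begin{pmatrix}\sum_jz^jV_n^j&0\\0&0\end{pmatrix}.
\end{equation}
Under {\bf (C)} we put
\[
Q=I-v^*\un^\top,\qquad A=\begin{pmatrix}HQ&0\\Q&0\end{pmatrix}.
\]
The matrix $HQ=H-v^*\un^\top$ vanishes on $v^*$ and acts as $H$ on $\R^d/\R v^*$. So the non-zero eigenvalues of $A$ are the non-zero eigenvalues of $H$ other than $1$, with the same Jordan blocks.

\subsection{Strong consistency}

\begin{theo}\label{T1}
Assume {\bf (M)}.

\noindent$(a)$ If {\bf (B)} holds, then $\zeta_n\to0$ and $\Delta_n=o(n)$ $a.s.$ on the event where {\bf (E)} holds.

\noindent$(b)$ If {\bf (C)} holds, then $Y_n/n$, $N_n/n$, $y_n/n$ and $\nu_n/n$ converge $a.s.$ to $v^*$. Moreover $\Delta_n=O(n^\gamma)$ $a.s.$ for every $\gamma>\max(\rho,\frac12)$.
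\end{theo}

\noindent{\bf Remarks.} $\bullet$ By $(b)$, {\bf (C)} implies {\bf (P)}. A converse to $(a)$ is given in Theorem~\ref{T3}.

\noindent$\bullet$ When $\frac1n\sum_{k\le n}|H_k-H|\to0$, the convergence in $(b)$ is known~\cite{Z1,GM2}. We adapt the $ODE$ argument of~\cite{Z1,GM1} to matrices that converge only on average.

\begin{proof}
$(a)$ Let $M_n$ consist of the first $d$ coordinates of $S_n$. Under {\bf (B)} we have $\mu_n=w(M_n)$. Insert $Z_k=Y_k/t_k-Z_k\mu_k/t_k$ in~\eqref{urn} and iterate. For $1\le m\le n$ this gives
\begin{equation}\label{bal}
\frac{Y_n}{t_n}-P_{n,m}\frac{Y_m}{t_m}=\sum_{k=m+1}^n\frac{P_{n,k}}{t_k}\Big(M_k-M_{k-1}-\frac{\mu_{k-1}}{t_{k-1}}H_kZ_{k-1}\Big).
\end{equation}
We have $M_k=O(k^{2/3})$ and
\[
\frac{P_{n,k-1}}{t_{k-1}}-\frac{P_{n,k}}{t_k}=\frac{P_{n,k}H_k}{t_{k-1}t_k}=O(k^{-2}).
\]
By summation by parts, the right-hand side of~\eqref{bal} is $O(m^{-1/3})$ uniformly in $n$. Thus $\zeta_n=P_{n,m}\zeta_m+O(m^{-1/3})$. Letting $n$ and then $m$ go to infinity yields $\zeta_n\to0$ on {\bf (E)}. It follows that $\Delta_n=S_n+\sum_{k\le n}J_k\zeta_{k-1}=o(n)$.

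$(b)$ Let $x_n$ be either $Y_n$ or $y_n$, so that $x_n=\sum_{k\le n}H_kx_{k-1}/w(x_{k-1})+o(n)$. The functions $s\mapsto x_{\lfloor ns\rfloor}/n$ are equi-Lipschitz up to a locally uniform $o(1)$. Let $x(\cdot)$ be one of their limit points; it satisfies $cs\le w(x(s))\le Cs$. The bounded functions $s\mapsto H_{\lceil ns\rceil}$ converge weakly to $H$ on bounded intervals. Hence
\[
x(s)=\int_0^s\frac{Hx(u)}{w(x(u))}\,du .
\]
For $0<s'<s$ this gives $x(s)=e^{\tau H}x(s')$, where $\tau=\int_{s'}^sdu/w(x(u))$ tends to infinity as $s'\to0$. By the Perron--Frobenius theorem, the direction of $e^{\tau H}x$ tends to that of $v^*$, uniformly in $x\in\R_+^d\setminus\{0\}$. So $x(s)$ is proportional to $v^*$, and the integral equation gives $x(s)=sv^*$.

The convergence of $N_n/n$ and $\nu_n/n$ follows from~\eqref{mart} and Ces\`aro's lemma. Finally, the matrices $A_n=nF_n/w(Y_{n-1})$ are bounded and have Ces\`aro mean $A$. The bound on $\Delta_n$ follows from~\eqref{mart}, \eqref{exact} and Lemma~\ref{LB}$(a)$.
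\end{proof}

\subsection{A criterion for asymptotic normality}\label{s:crit}

{\em In this subsection {\bf (M$^+$)} holds and the matrices $H_n$ are deterministic.} Put $\Gamma_n=\E\,\Gamma_n(z_{n-1})$. The covariance matrices of the linearized procedure are defined by $\Sigma_0=0$ and
\[
\Sigma_n=\Big(I+\frac{F_n}{t_{n-1}}\Big)\Sigma_{n-1}\Big(I+\frac{F_n}{t_{n-1}}\Big)^\top+\Gamma_n .
\]
They need not converge under any scalar normalization. We therefore say that random vectors $U_n\in\R^{2d}$ are {\em asymptotically normal with covariances} $\Sigma_n$, or $AN(\Sigma_n)$, if
\begin{equation}\label{AN}
\E\big[e^{iu_n^\top U_n}1_B\big]-e^{-u_n^\top\Sigma_nu_n/2}\,\P(B)\longrightarrow0
\end{equation}
for every event $B$ and all deterministic $u_n$ such that $n|u_n|^2+u_n^\top\Sigma_nu_n$ is bounded. The event $B$ makes the convergence mixing, as in the martingale $CLT$. The bound on $n|u_n|^2$ only discards linear statistics whose variance is $o(n)$.

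Let $\K$ be the space of square-summable solutions $\varphi=(\varphi_k)_{k\ge1}$ of~\eqref{adj}. Since $\varphi_k$ determines all the earlier terms, $\dim\K\le d$. We identify $\varphi$ with $(\varphi,0)\in\ell^2$.

\begin{theo}\label{T2}
Assume either {\bf (B)} and {\bf (P)}, or {\bf (C)}.

\noindent$(a)$ The sequence $\Delta_n$ is $AN(\Sigma_n)$ if and only if $\K=\{0\}$.

\noindent$(b)$ The lower right $d\times d$ block $\Sigma_n^N$ of $\Sigma_n$ satisfies $\Sigma_n^N\ge cnI$ on $\V$ for large $n$. If $\K=\{0\}$, then $(\Sigma_n^N)^{-1/2}(N_n-\nu_n)$ converges in law to the standard normal distribution on $\V$.

\noindent$(c)$ Suppose that {\bf (B)} holds in the strict form $\un^\top D_n=c_n\un^\top$. Then $y_n=\E Y_n$ and $\nu_n=\E N_n$, and $\K=\{0\}$ already follows from~\eqref{AN} for $U_n=\Delta_n$ and $B=\Omega$.
\end{theo}

To describe the case $\K\ne\{0\}$, consider the bounded bilinear form $q(h,h')=\sum_kh_k^\top\Gamma_kh'_k$ on $\ell^2$, and write $q(h)=q(h,h)$. By Lemma~\ref{L1} below it is an inner product on $\K$. Choose an orthonormal basis $(\varphi^i)$ of $\K$, and let $L_n$ be the matrix with columns $(\varphi_n^i,0)\in\R^{2d}$.

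\begin{theo}\label{T3}
$(a)$ Assume either {\bf (B)}, {\bf (P)} and {\bf (E)}, or {\bf (C)} with $\rho<\frac34$. Then $L_n^\top\Delta_n$ converges $a.s.$ to a random vector $W\in\R^{\dim\K}$, and no non-zero linear form of $W$ has an atom. Moreover
\[
\Delta_n-\Sigma_nL_nW\quad\text{is}\quad AN\big(\Sigma_n-\Sigma_nL_nL_n^\top\Sigma_n\big).
\]
$(b)$ Under {\bf (B)} and {\bf (P)}, $Z_n-z_n\to0$ ($a.s.$, or in probability) if and only if {\bf (E)} holds.
\end{theo}

The proofs rest on a representation of linear statistics. For $h\in\ell^2$ put
\[
g_k=Q_{k-1}^\top J_k^\top h_k,\qquad R(h)=\sum_{k\ge1}g_{k+1}^\top r_k,\qquad \mathcal I(h)=\sum_{k\ge1}h_k^\top\xi_k+R(h).
\]
The martingale series converges $a.s.$, and the series $R(h)$ is studied in Lemma~\ref{L2}. For $u\in\R^{2d}$, define $h=h(n,u)$ by
\begin{equation}\label{wts}
h_n=u,\qquad h_{k-1}=\Big(I+\frac{F_k}{t_{k-1}}\Big)^\top h_k=h_k+\frac{(g_k,0)}{t_{k-1}}\quad(k\le n),\qquad h_k=0\quad(k>n).
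\end{equation}
Since $r_0=0$ and $Q_kr_k=r_k$, iterating~\eqref{lin} gives
\begin{equation}\label{rep}
u^\top\Delta_n=\mathcal I(h(n,u)),\qquad u^\top\Sigma_nu'=q\big(h(n,u),h(n,u')\big).
\end{equation}
If $\varphi$ solves~\eqref{adj}, then $h(n,(\varphi_n,0))$ is the truncated sequence $\varphi1_{\{k\le n\}}$.

The first lemma shows that the variance controls the weights, although the matrices $\Gamma_k$ may be degenerate.

\begin{lem}\label{L1}
Assume either {\bf (B)} and {\bf (P)}, or {\bf (C)}. Let $u=(a,b)\in\R^d\times\R^d$, $\varphi\in\K$ and $h=h(n,u)-\varphi$. Write $h_k=(f_k,b1_{\{k\le n\}})$. Then, with $C$ independent of $n$, $u$ and $\varphi$,
\[
\sum_k|f_k|^2+\sup_kk|f_k|^2\le C\big(n|a|^2+|b|^2+q(h)\big).
\]
\end{lem}

\begin{proof}
The vector $g_k$ is $J_k^\top h_k$ centred with respect to the probability $z_{k-1}$. By~\eqref{gam} and {\bf (P)}, there is $k_0\ge1$ such that
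\begin{equation}\label{low}
h_k^\top\Gamma_kh_k\ge\sum_iz_{k-1}^i(g_k^i)^2\ge c|g_k|^2,\qquad k>k_0 .
\end{equation}
Since $\varphi_k\to0$, \eqref{adj} and~\eqref{wts} give $f_k=a1_{\{k\le n\}}+\sum_{j>k}g_j/t_{j-1}$. For $m\ge k_0$, Hardy's inequality~\eqref{hardy} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{tail}
\sum_{k\ge m}\Big|\sum_{j>k}\frac{g_j}{t_{j-1}}\Big|^2+\sup_{k\ge m}k\Big|\sum_{j>k}\frac{g_j}{t_{j-1}}\Big|^2\le C\sum_{j>m}|g_j|^2\le C\sum_{j>m}h_j^\top\Gamma_jh_j .
\end{equation}
Taking $m=k_0$ settles the indices $k\ge k_0$. For the finitely many others, use $|f_{k-1}|\le C(|f_k|+|u|)$.
\end{proof}

We call a sequence $(h^n)$ of elements of $\ell^2$ {\em spread out} if it is bounded in $\ell^2$ and $\sup_k|h_k^n|\to0$.

\begin{lem}\label{L2}
Assume either {\bf (B)}, or {\bf (C)} with $\rho<\frac34$. Then $R(h)$ converges $a.s.$ for every $h\in\ell^2$. If moreover $\zeta_k\to0$ in probability and $(h^n)$ is spread out, then $R(h^n)\to0$ in probability.
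\end{lem}

\begin{proof}
We have $|g_k|\le C|h_k|$ and $|r_k|\le C|\Delta_k|^2/k^2$. Under {\bf (C)} with $\rho<\frac34$, Theorem~\ref{T1}$(b)$ gives $\sum_k|r_k|^2<\infty$ $a.s.$, and both claims follow.

Now assume {\bf (B)}. No rate is available for $\zeta_k$, so we use the cancellations in the martingale $\mu_k$, for which $\|\mu_k\|_2\le C\sqrt k$. The matrices $P_{n,k}$ are deterministic, so the right-hand side of~\eqref{bal} has $L^2$ norm at most
\[
C\Big(\sum_{k>m}k^{-2}\Big)^{1/2}+C\sum_{k>m}k^{-3/2}\le Cm^{-1/2}.
\]
Also $\|Z_n-Y_n/t_n\|_2\le Cn^{-1/2}$. Setting $m(k)=\lceil\sqrt k\,\rceil$ and $\widehat\zeta_k=\E[\zeta_k\,|\,\F_{m(k)}]$, we obtain $\|\zeta_k-\widehat\zeta_k\|_2\le Ck^{-1/4}$. Decompose
\[
-t_kr_k=\mu_k(\zeta_k-\widehat\zeta_k)+\mu_{m(k)}\widehat\zeta_k+(\mu_k-\mu_{m(k)})\widehat\zeta_k .
\]
The first two terms are $O(k^{1/4})$ in $L^1$. Their contribution to $R(h)$ is therefore $a.s.$ absolutely convergent, with $L^1$ norm at most $C\sum_k|g_{k+1}|k^{-3/4}<\infty$.

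For the third term, put
\[
\theta_k=\frac{g_{k+1}^\top\widehat\zeta_k}{t_k},\qquad \Theta_j=\sum_{k:\,m(k)<j\le k}\theta_k .
\]
The variable $\Theta_j$ is $\F_{j-1}$-measurable, and~\eqref{hardy} gives $\sum_j\|\Theta_j\|_2^2\le C\sum_k|g_{k+1}|^2\|\zeta_k\|_2^2$. So the martingale $\sum_j\Theta_j(\mu_j-\mu_{j-1})$ converges $a.s.$ and in $L^2$. Exchanging the sums,
\[
\sum_{j\le n}\Theta_j(\mu_j-\mu_{j-1})-\sum_{k\le n}\theta_k(\mu_k-\mu_{m(k)})=\sum_{k>n,\ m(k)<n}\theta_k(\mu_n-\mu_{m(k)}).
\]
The right-hand side is bounded by $C\eta_n\max_{j\le n}|\mu_j|$, where $\eta_n=\sum_{k>n}|g_{k+1}|/k$. The sequence $\eta_n$ is non-increasing and, by~\eqref{hardy}, square-summable. Doob's inequality gives
\[
\sum_i\eta_{2^i}^2\,\E\max_{j\le2^{i+1}}\mu_j^2\le C\sum_i2^i\eta_{2^i}^2<\infty,
\]
so this bound tends to $0$ $a.s.$ We have proved that $R(h)$ converges $a.s.$ and that
\[
\|R(h)\|_1\le C\sum_k|h_{k+1}|k^{-3/4}+C\Big(\sum_k|h_{k+1}|^2\|\zeta_k\|_2^2\Big)^{1/2}.
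\]
The second claim follows, because $(k^{-3/4})$ is square-summable and $\|\zeta_k\|_2\to0$ by bounded convergence.
\end{proof}

For balanced urns the criterion does not involve $z_n$.

\begin{lem}\label{L3}
Under {\bf (B)}, reduction modulo $\R\un$ is a bijection from $\K$ onto the space of square-summable solutions of
\begin{equation}\label{quot}
\psi_{k-1}=\Big(I+\frac{H_k^\top}{t_{k-1}}\Big)\psi_k\qquad\text{in }\R^d/\R\un .
\end{equation}
If {\bf (E)} fails, then $\K$ contains some $\varphi\ne0$ with $\varphi_k=O(1/k)$.
\end{lem}

\begin{proof}
We have $Q_{k-1}^\top x\equiv x$ modulo $\R\un$, and $Q_{k-1}^\top H_k^\top\un=0$. Hence~\eqref{adj} reduces to~\eqref{quot}. A solution of~\eqref{adj} with values in $\R\un$ is constant, so the reduction is injective on $\K$. Given a square-summable solution $\psi$ of~\eqref{quot}, set
\[
\varphi_k=\sum_{j>k}\frac{Q_{j-1}^\top H_j^\top\psi_j}{t_{j-1}} .
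\]
This sequence is well defined, and it is square-summable by~\eqref{hardy}. It reduces to $\psi$ by telescoping, and therefore solves~\eqref{adj}.

If {\bf (E)} fails, there are $m\ge1$, $x\in\V$ and unit vectors $a_n$ with $a_n^\top P_{n,m}x\ge c$ along a subsequence. By diagonal extraction, $P_{n,k}^\top a_n\to f_k$ for every $k$ along a further subsequence. The sequence $(f_k)$ is bounded, $f_{k-1}=P_k^\top f_k$, and $f_m\notin\R\un$. Then $\psi_k=f_k/t_k$ is a non-zero solution of~\eqref{quot}, and the associated $\varphi_k$ is $O(1/k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
$(a)$ By Theorem~\ref{T1}, $\zeta_k\to0$ in probability. This is our only use of {\bf (E)}. Together with {\bf (M$^+$)}, it gives $\E|\Gamma_k(Z_{k-1})-\Gamma_k|\to0$. So Lemmas~\ref{L2} and~\ref{LA} apply to every spread out sequence.

\smallskip
{\sc Step 1} ({\em Decomposition}). By~\eqref{rep} and Lemma~\ref{L2}, $L_n^\top\Delta_n$ converges $a.s.$ to $W=(\mathcal I(\varphi^i))_i$. Put $\Sigma'_n=\Sigma_n-\Sigma_nL_nL_n^\top\Sigma_n$. Let $u_n$ be such that $n|u_n|^2+u_n^\top\Sigma_n'u_n$ is bounded, and define
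\[
h^n=h(n,u_n)-\sum_iq\big(h(n,u_n),\varphi^i\big)\varphi^i .
\]
By~\eqref{rep}, the coefficients in this sum are the coordinates of $L_n^\top\Sigma_nu_n$. Hence
\[
\mathcal I(h^n)=u_n^\top(\Delta_n-\Sigma_nL_nW),\qquad q(h^n)=u_n^\top\Sigma'_nu_n .
\]
By Lemma~\ref{L1}, $(h^n)$ is bounded in $\ell^2$ and $|h_k^n|\le Ck^{-1/2}$. Since $u_n\to0$, every weak limit point of $(h^n)$ has zero second component and solves~\eqref{adj}, so it lies in $\K$. It is also $q$-orthogonal to $\K$, so it vanishes. Thus $h_k^n\to0$ for each $k$, and $(h^n)$ is spread out. Lemmas~\ref{L2} and~\ref{LA} give the asymptotic normality.

\smallskip
{\sc Step 2} ({\em No atoms}). Let $\varphi\in\K\setminus\{0\}$, $x\in\R$ and $B=\{\mathcal I(\varphi)=x\}$. For $m\ge k_0$, put $\sigma_m^2=q(\varphi1_{\{k>m\}})$. By~\eqref{tail}, $\sigma_m>0$ and the sequence $h^m=\varphi1_{\{k>m\}}/\sigma_m$ is spread out. The variables $G_m=\sum_k(h_k^m)^\top\xi_k$ are bounded in $L^2$, and Lemma~\ref{LA} gives
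\[
\E\big[|G_m|1_B\big]\to\sqrt{2/\pi}\;\P(B).
\]
On $B$ we have $G_m=\chi_m-R(h^m)$, where $\chi_m=(x-\mathcal I(\varphi1_{\{k\le m\}}))/\sigma_m$ is $\F_m$-measurable and $R(h^m)\to0$ in probability. Moreover $\P(B\,|\,\F_m)\to1_B$ in $L^2$ and $\E[G_m\,|\,\F_m]=0$. Therefore
\[
\E\big[|G_m|1_B\big]=\E\big[G_m\sgn(\chi_m)\P(B\,|\,\F_m)\big]+o(1)=o(1),
\]
and $\P(B)=0$.

\smallskip
$(b)$ Sufficiency is Theorem~\ref{T1}$(a)$. Suppose that $\zeta_n\to0$ in probability and that {\bf (E)} fails. Take $\varphi$ from Lemma~\ref{L3}. Since $Y_n-y_n=w(Y_n)\zeta_n+\mu_nz_n=o_\P(n)$, we get $\mathcal I(\varphi)=\lim_n\varphi_n^\top(Y_n-y_n)=0$ $a.s.$ This contradicts Step~2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
$(a)$ Under {\bf (C)} with $\rho>\frac12$, apply Lemma~\ref{LB}$(b)$ to the matrices $kH_kQ_{k-1}/t_{k-1}$. For every small $\varepsilon>0$ it provides
\begin{equation}\label{fast}
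\varphi\in\K\setminus\{0\}\quad\text{with}\quad\varphi_k=O(k^{-\rho+\varepsilon}).
\end{equation}
Suppose that $\K=\{0\}$. Under {\bf (C)} we then have $\rho\le\frac12$, and under {\bf (B)} Lemma~\ref{L3} gives {\bf (E)}. In both cases Theorem~\ref{T3}$(a)$ applies and says that $\Delta_n$ is $AN(\Sigma_n)$.

Suppose now that $\K\ne\{0\}$. There is $\varphi\in\K$ with $q(\varphi)=1$ such that $R(\varphi)$ converges $a.s.$ This follows from Lemma~\ref{L2}, except under {\bf (C)} with $\rho\ge\frac34$. In that case we take $\varphi$ from~\eqref{fast}. Theorem~\ref{T1}$(b)$ then gives $g_{k+1}^\top r_k=O(k^{\rho-2+3\varepsilon})$, which is summable for small $\varepsilon$.

Let $u_n=(\varphi_n,0)$. Then $n|u_n|^2$ is bounded by Lemma~\ref{L1}, $u_n^\top\Sigma_nu_n\to1$, and $u_n^\top\Delta_n\to\mathcal I(\varphi)$ $a.s.$ If~\eqref{AN} held, applying it to the multiples of $u_n$ would show that $\mathcal I(\varphi)$ is standard normal and independent of every event. This is absurd.

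\smallskip
$(b)$ Let $b\in\V$ and $h=h(n,(0,b))$. For $k\le n$ we have $|b|\le|Q_{k-1}^\top b|\le|g_k|+C|f_k|$. Summing the squares, we get from~\eqref{low} and Lemma~\ref{L1}
\[
(n-k_0)|b|^2\le C\big(|b|^2+b^\top\Sigma_n^Nb\big).
\]
This is the lower bound. Since $\Sigma_n^N\un=0$, the matrix $\Sigma_n^N$ leaves $\V$ stable. It remains to apply~\eqref{AN} to $u_n=(0,(\Sigma_n^N)^{-1/2}b)$.

\smallskip
$(c)$ Here $w(Y_n)=t_n$. So $r_n=0$, and $\E\Delta_n=0$ by~\eqref{lin}. Moreover $|\xi_k|\le C$. For $\varphi\in\K$, Hoeffding's lemma gives, for all $m$ and $x$,
\[
\log\E e^{x\mathcal I(\varphi)}\le C|x|\sum_{k\le m}|\varphi_k|+Cx^2\sum_{k>m}|\varphi_k|^2 .
\]
The left-hand side is thus $o(x^2)$ as $|x|\to\infty$, so $\mathcal I(\varphi)$ is not a non-degenerate normal variable. We conclude as in $(a)$, using only $B=\Omega$.
\end{proof}

\subsection{Random generating matrices}

We now let $H_n$ depend on the past, as in~\cite{LP}. The centring $(y_n,\nu_n)$ is then predictable. Let $H$ be deterministic and irreducible with Perron root $1$, and put
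\[
\alpha_n=\frac1n\sum_{k\le n}|H_k-H|,\qquad\beta_n=(H_n-H)v^* .
\]
Let $\kappa$ be the largest size of a Jordan block of $H$ whose eigenvalue has real part $\rho$. We assume that $V_n^j\to V^j$ in probability, with $V^j$ deterministic. Let $\Gamma$ be given by~\eqref{gam} with $H$, $V^j$, $v^*$ in place of $H_n$, $V_n^j$, $z$, and set
\[
\Lambda(T)=\int_0^Te^{s(A-I/2)}\,\Gamma\,e^{s(A-I/2)^\top}ds .
\]

\begin{theo}\label{T4}
Assume in addition {\bf (M$^+$)} and $\alpha_n\to0$ $a.s.$ No balance is required.

\noindent$(a)$ If $\rho<\frac12$, then $n^{-1/2}\Delta_n$ converges in law to $\mathcal N(0,\Lambda(\infty))$.

\noindent$(b)$ If $\rho=\frac12$ and $\alpha_n=o((\log n)^{-\kappa})$ $a.s.$, then $n^{-1/2}(\log n)^{1/2-\kappa}\Delta_n$ converges in law to $\mathcal N(0,\Sigma)$, where $\Sigma=\lim_{T\to\infty}T^{1-2\kappa}\Lambda(T)$.

\noindent$(c)$ If $\rho>\frac12$ and $\sum_n\alpha_n(\log n)^{\kappa-1}/n<\infty$ $a.s.$, then there are complex random vectors $W_\lambda$ such that
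\[
\frac{\Delta_n}{n^\rho(\log n)^{\kappa-1}}-\sum_{\lambda\in{\rm Sp}(H),\ \Re\lambda=\rho}n^{i\Im\lambda}\,W_\lambda\to0\quad a.s.
\]
$(d)$ In these three statements, $(y_n,\nu_n)$ may be replaced by $(nv^*,nv^*)$, with other vectors $W_\lambda$ in $(c)$, under the respective conditions
\[
\sum_{k\le n}\beta_k=o(\sqrt n)\ \ a.s.\text{ or in }L^1,\qquad\sum_{k\le n}\frac{\E|\beta_k|}{\sqrt k}=o(\sqrt{\log n}),\qquad\sum_k\frac{|\beta_k|}{k^\rho}<\infty\ \ a.s.
\]
For deterministic $H_n$, the first condition is also necessary in case $(a)$.
\end{theo}

\noindent{\bf Remarks.} $\bullet$ Assumption (A5) of~\cite{LP} makes $\alpha_n$ $a.s.$ polynomially small and implies the conditions in $(d)$. So for non-negative addition rules, \cite[Theorem~2.2]{LP} is a special case.

\noindent$\bullet$ For $\kappa=1$, the rates in $(b)$ and $(c)$ are sharp (Section~\ref{s:wei}).

\begin{proof}
{\sc Step 1} ({\em The coefficients}). Assumption {\bf (C)} holds, so Theorem~\ref{T1}$(b)$ applies. Recall that $A_n=nF_n/w(Y_{n-1})$. Since $t_n(z_n-v^*)=Q(y_n-nv^*)$, the bias $\delta_n=(y_n-nv^*,\nu_n-nv^*)$ satisfies
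\begin{equation}\label{bias}
\delta_n=\Big(I+\frac{A'_n}n\Big)\delta_{n-1}+\binom{\beta_n}0,\qquad A'_n=\frac n{t_{n-1}}\begin{pmatrix}H_nQ&0\\Q&0\end{pmatrix}.
\end{equation}
The matrices $A_n'$ are bounded with Ces\`aro mean $A$, and
\[
a_k:=|A_k-A|+|A_k'-A|+\frac1k\le C\Big(|H_k-H|+\frac{1+|\delta_{k-1}|+|\Delta_{k-1}|}k\Big).
\]
Let $\bar\rho=\max(\rho,\frac12)$, fix $\gamma\in(\bar\rho,1)$ and put $\vartheta=2^{\gamma-1}<1$. Theorem~\ref{T1}$(b)$, and Lemma~\ref{LB}$(a)$ applied to~\eqref{bias}, give
\[
\varepsilon_i:=\sum_{2^{i-1}<k\le2^i}\frac{a_k}k\le C\vartheta^i+C\sum_{j\le i}\vartheta^{i-j}\alpha_{2^j}.
\]
Hence, $a.s.$, $\varepsilon_i\to0$ in case $(a)$, $\varepsilon_i=o(i^{-\kappa})$ in case $(b)$, and $\sum_ii^{\kappa-1}\varepsilon_i<\infty$ in case $(c)$.

\smallskip
{\sc Step 2} ({\em Comparison with constant coefficients}). Since $(k/(k-1))^A=I+A/k+O(k^{-2})$, \eqref{exact} gives
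\begin{equation}\label{voc}
\Delta_n=G_n+\sum_{k=2}^n(n/k)^A\widetilde r_k,\qquad G_n=\sum_{k=1}^n(n/k)^A\xi_k,\qquad|\widetilde r_k|\le\frac{Ca_k|\Delta_{k-1}|}k .
\end{equation}
Let $s\ge1$. In case $(a)$ we have $|s^A|\le Cs^{1/2-\eta}$ for some $\eta\in(0,\frac12)$. In the other cases, $|s^A|\le Cs^\rho(1+\log s)^{\kappa-1}$. Put
\[
x_i=2^{-\bar\rho i}\max_{n\le2^i}|\Delta_n|,\qquad\widehat x_i=2^{-\bar\rho i}\max_{n\le2^i}|G_n| .
\]
Splitting the sum in~\eqref{voc} into dyadic blocks, we get
\begin{equation}\label{dy}
2^{-\bar\rho i}\max_{n\le2^i}|\Delta_n-G_n|\le
\begin{cases}
CT_i,\quad T_i=\sum_{j\le i}2^{-\eta(i-j)}\varepsilon_jx_j,&\text{in case }(a),\\[2pt]
Ci^{\kappa-1}T_i,\quad T_i=\sum_{j\le i}\varepsilon_jx_j,&\text{in cases }(b),(c).
\end{cases}
\end{equation}

{\sc Step 3} ({\em Cases $(a)$ and $(b)$}). Apply Doob's inequality to the martingale $(2^j/n)^AG_n$ on each block $2^{j-1}<n\le2^j$. This gives $\E\widehat x_i\le C$ in case $(a)$ and $\E\widehat x_i\le Ci^{\kappa-1/2}$ in case $(b)$. In the last term of $T_i$, bound $x_i$ by $\widehat x_i$ plus the right-hand side of~\eqref{dy}. By Step~1, for $i$ large we obtain, respectively,
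\[
T_i\le2^{-\eta/2}T_{i-1}+2\varepsilon_i\widehat x_i\qquad\text{and}\qquad\frac{T_i}{i^{1/4}}\le\frac{T_{i-1}}{(i-1)^{1/4}}+\frac{2\varepsilon_i\widehat x_i}{i^{1/4}} .
\]
In case $(a)$, $\sum_{j\le i}2^{-\eta(i-j)/2}\widehat x_j$ is bounded in $L^1$, so $T_i=o_\P(1)$. In case $(b)$, $\sum_{j\le i}j^{-1/4-\kappa}\widehat x_j$ is $O(i^{1/4})$ in $L^1$, so $T_i=o_\P(i^{1/2})$. Thus $\Delta_n-G_n=o_\P(b_n)$, where $b_n=\sqrt n$ in case $(a)$ and $b_n=\sqrt n(\log n)^{\kappa-1/2}$ in case $(b)$.

Fix $u$. The weights $h_k^n=b_n^{-1}((n/k)^A)^\top u$, $k\le n$, satisfy $|h_k^n|^2\le Cn^{-2\eta}k^{2\eta-1}$ and $|h_k^n|^2\le C/(k\log n)$, respectively. They are therefore spread out. These bounds decrease in $k$, and $\E|\Gamma_k(Z_{k-1})-\Gamma|$ tends to $0$ in Ces\`aro mean. Summation by parts shows that Lemma~\ref{LA} applies with $\Gamma_k=\Gamma$. Comparing the sum with an integral,
\[
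\sum_k(h_k^n)^\top\Gamma h_k^n=nb_n^{-2}\,u^\top\Lambda(\log n)u+o(1).
\]
This proves $(a)$ and $(b)$. The limit defining $\Sigma$ exists by the Jordan decomposition of $A$.

\smallskip
{\sc Step 4} ({\em Case $(c)$}). Summation by parts gives $G_n=S_n+\sum_{k<n}(n/k)^Ar'_k$ with $|r'_k|\le C|S_k|/k$. By~\eqref{mart}, $\sum_kk^{-\rho}|r_k'|<\infty$, so $\widehat x_i=O(i^{\kappa-1})$. Then $T_i\le T_{i-1}+Ci^{\kappa-1}\varepsilon_i(1+T_i)$, and $(T_i)$ is bounded by Step~1. Consequently
\[
\Delta_n=o(n^\rho)+\sum_{k\le n}(n/k)^Ar''_k,\qquad\text{with}\quad\sum_kk^{-\rho}|r''_k|<\infty .
\]
The matrix $n^{-\rho}(\log n)^{1-\kappa}(n/k)^A$ is bounded by $Ck^{-\rho}$. For fixed $k$ it equals $\sum_{\Re\lambda=\rho}n^{i\Im\lambda}k^{-\lambda}C_\lambda+o(1)$, with constant matrices $C_\lambda$. Dominated convergence gives $(c)$.

\smallskip
{\sc Step 5} ({\em The centring}). In case $(a)$, Lemma~\ref{LB}$(a)$ with $\gamma=\frac12-\eta$, applied to~\eqref{bias}, gives $\delta_n=o_\P(\sqrt n)$. In the other two cases, repeat the comparison argument with $\delta_n$ in place of $\Delta_n$ and with $n^A\delta_1+\sum_{k=2}^n(n/k)^A(\beta_k,0)$ in place of $G_n$. In case $(b)$ we now have $\E\widehat x_i=o(i^{\kappa-1/2})$, so $\delta_n=o_\P(b_n)$. In case $(c)$, Step~4 shows that $\delta_n$ has an expansion of the stated form.

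Conversely, in case $(a)$ with deterministic $H_n$, the two centrings give the same limit only if $\delta_n=o(\sqrt n)$. Summing~\eqref{bias} then yields $\sum_{k\le n}\beta_k=o(\sqrt n)$.
\end{proof}

\section{Application to clinical trials with time trends}\label{s:app}

\subsection{The Wei model with varying success probabilities}\label{s:wei}

In Wei's design~\cite{Wei}, a success of treatment $j$ adds one ball of colour $j$, and a failure adds $1/(d-1)$ ball of every other colour. Suppose that the responses are independent, and that treatment $j$ succeeds on patient $n$ with an arbitrary probability $p_n^j\le1-\varepsilon$, where $\varepsilon>0$ is fixed. The urn is strictly balanced and satisfies {\bf (M$^+$)}. It also satisfies {\bf (P)}, since $y_n^i$ never decreases and increases by at least $\varepsilon/(2d)$ whenever $z_{n-1}^i\le\frac12$.

Theorem~\ref{T2} therefore settles the $CLT$ for every such time trend. For two arms it reduces to a series of the kind met in~\cite{JJQ,WQY,Shi}.

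\begin{cor}\label{Co}
Let $d=2$, $\lambda_n=p_n^1+p_n^2-1$ and $\pi_n=\exp(\sum_{k\le n}\lambda_k/k)$. Then $\Delta_n$ is $AN(\Sigma_n)$ if and only if $\sum_n\pi_n^{-2}=\infty$. Otherwise $(Y_n^1-\E Y_n^1)/\pi_n$ converges $a.s.$ to a non-Gaussian limit without atoms.
\end{cor}

\begin{proof}
The matrix $H_k^\top$ acts on $\R^2/\R\un$ as multiplication by $\lambda_k$. So the solutions of~\eqref{quot} are the multiples of a single sequence, for which $\pi_k\psi_k$ has a non-zero limit. Condition {\bf (E)} holds because $\lambda_k\le1-2\varepsilon$. Apply Theorems~\ref{T2} and~\ref{T3}. The limit is non-Gaussian by the proof of Theorem~\ref{T2}$(c)$.
\end{proof}

Take $Y_0=\un$ and $p_n^1=p_n^2$. The variance $\sigma_n^2$ assigned by $\Sigma_n$ to $Y_n^1-Y_n^2$ satisfies $\sigma_n^2=(1+\lambda_n/t_{n-1})^2\sigma_{n-1}^2+1$. If $\lambda_n=\frac12+\theta/\log n$ for large $n$, then $\pi_n\sim C\sqrt n(\log n)^\theta$. The $CLT$ holds exactly when $\theta\le\frac12$, with
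\[
\sigma_n^2\sim\frac{n\log n}{1-2\theta}\quad(\theta<\tfrac12),\qquad\qquad\sigma_n^2\sim n\log n\,\log\log n\quad(\theta=\tfrac12).
\]
Thus $o$ cannot be replaced by $O$ in Theorem~\ref{T4}$(b)$. Next let $\lambda_n$ decrease to $\rho\in(\frac12,1)$ with $\sum_n(\lambda_n-\rho)/n=\infty$. Corollary~\ref{Co} gives $n^{-\rho}|\Delta_n|\to\infty$ $a.s.$, so the series condition of Theorem~\ref{T4}$(c)$ is sharp as well.

\subsection{Periodic and stationary trends}\label{s:per}

We keep the setting of Section~\ref{s:crit}. Let $(H_n)$ be periodic, or a typical realization of a bounded stationary ergodic sequence. If its column sums are bounded away from $0$ and its mean $H$ is irreducible, then {\bf (C)} holds, although $|H_n-H|$ does not in general tend to $0$.

\begin{cor}
Under {\bf (C)}, $\Delta_n$ is $AN(\Sigma_n)$ if $\rho<\frac12$, and it is not if $\rho>\frac12$.
\end{cor}

\begin{proof}
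If $\rho<\frac12$ and $\varphi\in\K$, Lemmas~\ref{LB}$(a)$ and~\ref{L1} give $|\varphi_k|\le C(n/k)^\gamma n^{-1/2}$ for all $n\ge k$, with $\gamma<\frac12$. So $\varphi=0$. If $\rho>\frac12$, use~\eqref{fast}.
\end{proof}

Section~\ref{s:wei} shows that both behaviours occur at $\rho=\frac12$. The spectra of the individual matrices can be misleading. For $d=4$, let $D_n$ alternate between the maps $e^j\mapsto e^{\min(j+1,4)}$ and $e^j\mapsto e^{\max(j-1,1)}$. Each has eigenvalues $1,0,0,0$. Their mean has eigenvalues $\cos(j\pi/4)$, $0\le j\le3$, so the $CLT$ fails.

\subsection{On the role of the assumptions}

\begin{prop}\label{P}
In each of the following classes there is a two-colour urn with deterministic addition rules such that $\K=\{0\}$ and~\eqref{AN} fails for $\Delta_n$, even with $B=\Omega$:

\noindent$(a)$ urns that satisfy {\bf (P)} and use only three matrices, all with positive entries;

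\noindent$(b)$ strictly balanced urns.

\noindent So Theorem~\ref{T2} can dispense neither with both {\bf (B)} and {\bf (C)}, nor with {\bf (P)}.
\end{prop}

\begin{proof}
In both cases we take $Y_0=\un$.

$(a)$ Let $a=(-1,1)^\top$ and
\[
H^{(0)}=\tfrac12\un\un^\top,\qquad H^{(1)}=H^{(0)}+\tfrac9{20}aa^\top,\qquad H^{(2)}=H^{(0)}+\tfrac14\un a^\top .
\]
All three matrices fix $\un$. Whatever their order, $z_n=\frac12\un$ and $t_n=n+2$. Suppose that the rules have been chosen up to time $n_0$. For a large $m$, use $H^{(1)}$ on $(n_0,m]$, then $H^{(2)}$ on $(m,2m]$, then $H^{(0)}$ on $(2m,2^m]$.

Let $U=a^\top Y_m$. We have $H^{(1)}a=0.9\,a$. Apply Lemma~\ref{L3} and Theorem~\ref{T3} to the homogeneous urn with rule $H^{(1)}$ started from $Y_{n_0}$. They show that, as $m\to\infty$, $m^{-0.9}U$ converges to a limit without atoms. On $(m,2m]$ the quantity $a^\top Y_k$ stays equal to $U$, and $\mu_k-\mu_{k-1}=\frac12a^\top X_k$. Hence, uniformly in $m\le k\le2m$,
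\begin{equation}\label{mu}
\mu_k=\frac U2\sum_{j=m}^{k-1}\frac1{w(Y_j)}+O_\P(\sqrt m).
\end{equation}
Consider the statistic
\[
\Xi=\mu_{2m}-\frac U2\sum_{k=m}^{2m-1}\frac1{t_k} .
\]
It equals $u^\top\Delta_{2m}$ for a deterministic $u$ bounded by an absolute constant. In the linearized procedure, $t_j$ replaces $w(Y_j)$ and the terms in $U$ cancel. So $u^\top\Sigma_{2m}u=m/4+O(1)$. For the urn itself, we use~\eqref{mu} twice, together with $|U|\le Cm$ and $cm\le w(Y_k)\le Cm$:
\[
\Xi=-\frac U2\sum_{k=m}^{2m-1}\frac{\mu_k}{t_k\,w(Y_k)}+O_\P(\sqrt m)\le-c\,\frac{U^2}m+O_\P(\sqrt m).
\]
Since $U^2/m$ is of order $m^{0.8}$, we can choose $m$ such that $u^\top\Sigma_{2m}u\le m$ and $\P(\Xi\le-\sqrt m)\ge\frac34$. Repeat this construction indefinitely. Along the times $2m$, no subsequence of $\Xi/\sqrt m$ has a centred normal limit, so~\eqref{AN} fails.

On the other hand, $|\varphi_{k-1}|\le(1+C/k)|\varphi_k|$ for every solution of~\eqref{adj}. A non-zero solution thus satisfies $|\varphi_k|\ge ck^{-C}$ for large $k$. It is constant on each interval $[2m,2^m]$, so it is not square-summable.

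\smallskip
$(b)$ Take
\[
D_n=\begin{pmatrix}1&1-\lambda_n\\0&\lambda_n\end{pmatrix},\qquad\lambda_n\in\{0,1\}.
\]
The second coordinate of $y_n$ is $\pi_n=\prod_{k\le n}(1+\lambda_k/t_{k-1})$. By alternating long runs of $0$ and of $1$, we can ensure that $\sum_n\pi_n^{-2}=\infty$ and that $\pi_n\ge\sqrt n$ infinitely often. Then $\K=\{0\}$ by Lemma~\ref{L3}. At the times when $\pi_n\ge\sqrt n$, let $u_n=(e^2,0)/\pi_n$. The quantity
\[
u_n^\top\Sigma_nu_n=\sum_{k\le n}z_{k-1}^1\,\frac{\pi_k-\pi_{k-1}}{\pi_k^2}
\]
increases to a limit in $(0,1]$. But $u_n^\top\Delta_n\ge-1$, which rules out a non-degenerate normal limit.
\end{proof}

\appendix
\begin{center}{\Large\bf Appendix}\end{center}

\section{Two classical tools}

We use Hardy's inequality in its dual form~\cite[Theorem~331]{HLP}: for $x_j\ge0$,
\begin{equation}\label{hardy}
\sum_{k\ge1}\Big(\sum_{j\ge k}\frac{x_j}j\Big)^2\le4\sum_{j\ge1}x_j^2 .
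\end{equation}
We also use the martingale $CLT$~\cite[Theorem~3.2 and Corollary~3.1]{HH}. Consider an array of square-integrable martingale differences for a fixed filtration. Suppose that it satisfies Lindeberg's condition and that the sums of its conditional variances converge in probability to a constant $s^2$. Then its row sums converge to $\mathcal N(0,s^2)$ in the mixing sense.

\begin{lem}\label{LA}
Assume {\bf (M$^+$)}. Let $(h^n)$ be spread out, and let $(\Gamma_k)$ be a bounded deterministic sequence such that $\sum_k|h_k^n|^2\,\E|\Gamma_k(Z_{k-1})-\Gamma_k|\to0$. Put $s_n^2=\sum_k(h_k^n)^\top\Gamma_kh_k^n$. Then, for every event $B$,
\[
\E\Big[\exp\Big(i\sum_k(h_k^n)^\top\xi_k\Big)1_B\Big]-e^{-s_n^2/2}\,\P(B)\to0 .
\]
\end{lem}

\begin{proof}
Passing to subsequences, we may assume that $s_n^2$ converges. Truncate the $n$th series at an index $k_n\uparrow\infty$ so that its tail tends to $0$ in $L^2$. The conditional variances converge by assumption. Lindeberg's condition holds because $(|\xi_k|^2)_k$ is uniformly integrable and $(h^n)$ is spread out.
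\end{proof}

\section{Linear recursions with averaged coefficients}

The next lemma is a variant of standard results on perturbed linear difference equations.

\begin{lem}\label{LB}
Let $(A_k)$ be a bounded sequence of square matrices with $\frac1n\sum_{k\le n}A_k\to A$. Let $\sigma$ be the largest real part of an eigenvalue of $A$, and put $\Pi_{n,k}=(I+\frac{A_n}n)\cdots(I+\frac{A_{k+1}}{k+1})$.

\noindent$(a)$ For $\gamma>\sigma$, we have $|\Pi_{n,k}|\le C(n/k)^\gamma$ for $1\le k\le n$. If $x_n=(I+A_n/n)x_{n-1}+S_n-S_{n-1}$ with $S_0=0$, then
\[
|x_n|\le|S_n|+Cn^\gamma\Big(|x_0|+\sum_{1\le k<n}k^{-1-\gamma}|S_k|\Big).
\]
$(b)$ For $\varepsilon>0$, the recursion $\varphi_{k-1}=(I+A_k/k)^\top\varphi_k$ has a non-zero solution with $\varphi_k=O(k^{-\sigma+\varepsilon})$.
\end{lem}

\begin{proof}
On $[1,2]$, the functions $s\mapsto\Pi_{\lfloor ks\rfloor,k}$ are uniformly bounded, and equi-Lipschitz up to $O(1/k)$. The functions $s\mapsto A_{\lceil ks\rceil}$ converge weakly to $A$. So every limit point of the former solves $X(s)=I+\int_1^sAX(u)\,du/u$, and $\Pi_{2k,k}\to2^A$.

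$(a)$ For a suitable norm on vectors, the operator norm of $2^A$ is less than $2^\gamma$. This gives the first bound. The second follows by iterating
\[
x_n-S_n=(I+A_n/n)(x_{n-1}-S_{n-1})+A_nS_{n-1}/n .
\]

$(b)$ Let $T=(2^A)^\top$. Write $x=x_++x_-$, according to the splitting into the $T$-invariant subspaces that belong to the eigenvalues of modulus $2^\sigma$ and to the other eigenvalues. We may assume that $\varepsilon$ is small. There are then norms on these subspaces such that
\[
|Tx_+|\ge2^{\sigma-\varepsilon/2}|x_+|,\qquad|Tx_-|\le2^{\sigma-2\varepsilon}|x_-| .
\]
For $i$ at least some $i_0$, the matrix $\Pi_{2^{i+1},2^i}^\top$ is so close to $T$ that it preserves the cone $\{|x_-|\le|x_+|\}$ and multiplies $|x_+|$ by at least $2^{\sigma-\varepsilon}$ on it. Run the recursion backward from a non-zero vector of the cone at time $2^j$, normalized so that $|(\varphi_{2^{i_0}})_+|=1$. Then $|\varphi_k|\le Ck^{-\sigma+\varepsilon}$ for $k\le2^j$, with $C$ independent of $j$. A diagonal extraction as $j\to\infty$ gives the required solution.
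\end{proof}

\end{document}
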